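# Free Edgeworth expansions of every order, in total variation, under sharp moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Edgeworth expansions of every order for sums of free random variables that need not be bounded or identically distributed. They hold on the whole real line, in weighted total variation, with an error bounded by a constant times a Lyapunov fraction. This solves a problem of Chistyakov and Götze. We also show that the expansion of Götze and Reshetenko, which they proved under nine moments and a support condition, holds if and only if the sixth moment is finite.

## 1. Setting and known results

Let $\mu_1,\dots,\mu_n$ be centred probability measures on $\mathbb R$ whose variances add up to $1$. Put
$$\mu=\mu_1\boxplus\dots\boxplus\mu_n,\qquad L_s=\sum_j\int|x|^s\,d\mu_j .$$
In the *i.i.d. case*, every $\mu_j$ is the law of $X/\sqrt n$, where $X$ has a fixed law with mean $0$ and variance $1$. Then $L_s=\mathbb E|X|^s\,n^{1-s/2}$.

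We write $G_\nu(z)=\int(z-x)^{-1}\nu(dx)$ and $F_\nu=1/G_\nu$. The standard semicircle law is $\omega$, its density is $p_\omega$, and $d_K$ is the Kolmogorov distance.

The best previous results known to me are the following.

* **Inside the spectrum.** In the i.i.d. case, Götze and Reshetenko [GR] expand $G_\mu$ with error $O(n^{-2})$ on the rectangle $|\Re z|\le2-2\delta$, $|\Im z|<\delta^{3/2}$, where $\delta<1/10$. They assume $\mathbb E|X|^9<\infty$, $|X|\le n^{1/3}$ and $n\ge c\delta^{-6}$. Their general scheme was extended to unequal weights in [GNU].
* **On the whole line.** In the i.i.d. case, Chistyakov and Götze [CG13] obtain expansions in $d_K$ with errors down to $O(n^{-3/2})$, under at most five moments. In Section 2 of the arXiv version they pose the problem of reaching $O(n^{-3/2-\gamma})$ for some $\gamma>0$ when a moment of order greater than five is finite.
* **In total variation.** In the i.i.d. case with four moments, [CG17] gives a density expansion through order $1/n$, and $\|\mu-\omega\|_{TV}=2|\mathbb EX^3|/(\pi\sqrt n)+o(n^{-3/4})$.
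* **For non-identical summands.** Improving [CG08, N24, N25], Maejima and Sakuma [MS] recently proved $d_K(\mu,\omega)\le CL_s$ for $2<s\le3$.

## 2. New results

Fix an integer $k\ge2$. Except in Section 7, the constants $c,C>0$ and those implied by $O(\cdot)$ in the proofs depend only on $k$, unless another dependence is indicated. Put
$$\lambda_j=\int|x|^k\min(1,|x|)\,d\mu_j,\qquad \Lambda=\sum_j\lambda_j,\qquad \ell=\Lambda^{1/(k-1)} .$$
We assume $\Lambda<\infty$. Note that
$$\Lambda\le L_s\qquad(k\le s\le k+1).$$
In the i.i.d. case, $\mathbb E|X|^k<\infty$ already gives $\Lambda=o(n^{1-k/2})$, by dominated convergence.

For $3\le l\le k$ let $\kappa_l=\sum_j\kappa_l(\mu_j)$ be the sum of the free cumulants of order $l$. Set
$$J(u)=u+\frac1u,\qquad e_t(u)=\sum_{l=3}^k t^{l-2}\kappa_lu^{l-1}.$$

### The expansion on the whole line

Define formal series
$$a(t)=\sum_{m\ge1}a_mt^m,\qquad b(t)=1+\sum_{m\ge1}b_mt^m,\qquad \psi(t,u)=u+\sum_{m\ge1}\psi_m(u)t^m,$$
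where the $\psi_m$ are polynomials vanishing at $0$, by the identity
$$J(\psi(t,u))+e_t(\psi(t,u))=a(t)+b(t)J(u).\tag{1}$$
The coefficient of $t^m$ in (1) reads
$$(1-u^{-2})\psi_m(u)+\Theta_m(u)=a_m+b_mJ(u),\tag{2}$$
where $\Theta_m\in u^{-1}\mathbb R[u]$ is determined by the earlier terms. Setting $u=\pm1$ forces $a_m\pm2b_m=\Theta_m(\pm1)$. Then (2) determines $\psi_m$, which is indeed a polynomial vanishing at $0$. The first terms are:

| $m$ | $a_m$ | $b_m$ | $\psi_m(u)$ |
|---|---|---|---|
| 1 | $\kappa_3$ | $0$ | $-\kappa_3u^2$ |
| 2 | $0$ | $\frac12(\kappa_4-\kappa_3^2)$ | $-\frac12(\kappa_4-\kappa_3^2)u-(\kappa_4-2\kappa_3^2)u^3$ |
| 3 | $\kappa_5-3\kappa_3\kappa_4+2\kappa_3^3$ | $0$ | $-(\kappa_5-4\kappa_3\kappa_4+3\kappa_3^3)u^2-(\kappa_5-5\kappa_3\kappa_4+5\kappa_3^3)u^4$ |

In the i.i.d. case, row $m$ is $n^{-m/2}$ times an expression independent of $n$. Put
$$A=\sum_{m=1}^{k-2}a_m,\qquad B=1+\sum_{m=1}^{k-2}b_m,\qquad \Psi(u)=u+\sum_{m=1}^{k-2}\psi_m(u)=\sum_{p\ge0}c_pu^{p+1}.$$
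The *Edgeworth measure* $\mathcal E_k$ is the signed measure with density $q_k$ given by
$$q_k(A+B\xi)=p_\omega(\xi)\sum_{p\ge0}c_pU_p(\xi/2),$$
where the $U_p$ are the Chebyshev polynomials of the second kind. The affine change of variable follows the edges of the spectrum. The need for a shift was already observed in [CG13].

**Theorem 1.** *If $\Lambda\le c$, then*
$$\int_{\mathbb R}(1+|x|^k)\,|\mu-\mathcal E_k|(dx)\le C\Lambda.\tag{3}$$
*Moreover, let $d(x)=2B-|x-A|$. On the interval where $d(x)\ge C\Lambda^{2/3}$, the measure $\mu$ has an analytic density $p$, and*
$$|p(x)-q_k(x)|\le C\Lambda/d(x).\tag{4}$$

Here are two consequences.

* In the i.i.d. case, the error in (3) is $O(n^{1-s/2})$ whenever $\mathbb E|X|^s<\infty$ and $k\le s\le k+1$. Since $k$ is arbitrary, this solves the problem of [CG13] at every order, and in a stronger metric.
* For $k=2$ we have $\mathcal E_2=\omega$, and (3) is trivial when $\Lambda>c$. Hence $\|\mu-\omega\|_{TV}\le CL_s$ for $2<s\le3$. This strengthens [MS] from Kolmogorov distance to total variation.

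### The expansion of the Cauchy transform

The map $J$ sends $\mathbb C^+$ conformally onto $\mathbb C\setminus\{x\in\mathbb R:|x|\ge2\}$. On that domain define $g(J(v))=1/v$. This is the continuation of $G_\omega$ from $\mathbb C^+$ across $(-2,2)$.

Let $\sum_{m\ge0}t^m\mathcal G_m(z)$ be the solution of
$$J(G)+e_t(G)=z\tag{5}$$
with $\mathcal G_0=g$. Lagrange's formula, applied to $\zeta=z-e_t(g(\zeta))$, gives
$$\mathcal G_m=\sum_{p=1}^m\frac{(-1)^p}{p!\,(m+p+1)}\Bigg(\sum_{\substack{l_1+\dots+l_p=m\\ l_i\ge1}}\prod_{i}\kappa_{l_i+2}\Bigg)\frac{d^p}{dz^p}\,g^{m+p+1}\qquad(1\le m\le k-2).$$
For example, $\mathcal G_1=\kappa_3g^4/(1-g^2)$. In the i.i.d. case, $\mathcal G_1,\mathcal G_2,\mathcal G_3$ are the three correction terms of [GR].

**Theorem 2.** *Suppose $C(\ell+\Lambda^{2/3})\le\delta\le1$. Then $G_\mu$ continues analytically from $\mathbb C^+$ to*
$$\mathcal R_\delta=\{z:\ |\Re z|<2-\delta,\ |\Im z|<\sqrt\delta/10\},$$
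*and on $\mathcal R_\delta$,*
$$\Big|G_\mu-\sum_{m=0}^{k-2}\mathcal G_m\Big|\le C\Lambda\,\big(\delta^{-1}+\delta^{3/2-k}\big).$$

The rectangle $\mathcal R_\delta$ contains the rectangle of [GR]. Taking $k=5$ gives their main theorem with six moments and no support condition. The error is at most $C\,\mathbb EX^6\,n^{-2}\delta^{-7/2}$, and the range is $n\ge C(\mathbb EX^6)^{1/2}\delta^{-2}$. Expansions of the density and of the masses of intervals follow by Stieltjes inversion.

The exponent in $n\gtrsim\delta^{-2}$ is optimal. Indeed, for centred free Poisson summands of rate one, $G_\mu$ has a branch point at $-2+n^{-1/2}$.

### The moment conditions are necessary

The next result is a free counterpart of Ibragimov's classical criteria [I].

**Theorem 3.** *Consider the i.i.d. case, assuming only mean $0$ and variance $1$. Suppose that $k<s<k+1$, or that $s=k+1$ is even. Given real numbers $\alpha_3,\dots,\alpha_k$, define $\mathcal E_k$ and $\mathcal G_m$ using $\kappa_l=\alpha_ln^{1-l/2}$. The following are equivalent.*

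1. *For non-integer $s$: $\mathbb P(|X|>x)=O(x^{-s})$. For even $s$: $\mathbb EX^s<\infty$.*
2. *For some $(\alpha_l)$, $\|\mu-\mathcal E_k\|_{TV}=O(n^{1-s/2})$.*
3. *For some $(\alpha_l)$, $d_K(\mu,\mathcal E_k)=O(n^{1-s/2})$.*
4. *For some $(\alpha_l)$, $G_\mu=\sum_{m\le k-2}\mathcal G_m+O(n^{1-s/2})$ uniformly on some open disc in $\mathbb C^+$.*

In particular, taking $k=5$ and $s=6$, the expansion of [GR] holds exactly when $\mathbb EX^6<\infty$.

### Method

As in [CG17], we truncate the Nevanlinna measures of the summands. As in [MS], which builds on [BG], we add the remainders of the truncated $R$-transforms on a fixed disc. We then view the inverse of $F_\mu$ as a perturbation of $J$, following Bercovici and Voiculescu [BV95].

Two further steps give the global result. An exact normal form (Lemma 5) removes the edge singularities at every order. A cancellation estimate, (16) below, shows that restoring the tails costs only $O(\Lambda)$ in total variation, with no logarithmic loss.

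## 3. Tools

We use four standard facts. "For large $w$" means that $|\Re w|<\alpha\Im w$, with $\alpha$ arbitrary but fixed, and that $\Im w$ is sufficiently large.

* **(F1)** [M] A probability measure $\nu$ is centred with finite variance if and only if $F_\nu(z)=z-G_\sigma(z)$ for a finite positive measure $\sigma$. The variance is then $\sigma(\mathbb R)$.
* **(F2)** [BV93] The function $F_\nu$ is injective for large arguments and has an inverse $F_\nu^{-1}(w)=w(1+o(1))$ for large $w$. The function $F_\nu^{-1}(w)-w$ is additive under $\boxplus$.
* **(F3)** [BV93] $d_K(\boxplus_j\nu_j,\boxplus_j\nu_j')\le\sum_jd_K(\nu_j,\nu_j')$.
* **(F4)** [V] Bounded, centred, free self-adjoint variables satisfy $\|\sum Y_j\|\le\max\|Y_j\|+2(\sum\operatorname{Var}Y_j)^{1/2}$.

For a measure with moments $m_0,\dots,m_k$, the free cumulant of order $l\le k$ is the coefficient of $w^{1-l}$ in the compositional inverse of $1/\sum_{i\le k}m_iz^{-i-1}$. It is a polynomial in the moments, homogeneous of weight $l$. Hölder's inequality therefore gives $|\kappa_l(\nu)|\le C\int|x|^ld\nu$.

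A holomorphic function $f$ is called *real* if $f(\bar z)=\overline{f(z)}$.

**Lemma 4 (maps near the identity).** *Fix $0<r<r'$. Let $f$ be holomorphic on $|z|>r$, with $|f(z)-z|\le\eta|z|$ and $\eta$ sufficiently small. All constants here depend on $r,r'$.*

*(a) On $|z|\ge r'$ we have $|f'-1|+|f''|\le C\eta$. If $f$ is real, then also $|\Im f(z)-\Im z|\le C\eta|\Im z|$ there.*

*(b) The map $f$ has a holomorphic right inverse on $|w|>r'$ with $|f^{-1}(w)-w|\le2\eta|w|$. The inverse is real if $f$ is, and is holomorphic in any parameter in which $f$ is holomorphic. Two such maps satisfy $|f_1^{-1}-f_2^{-1}|\le2\sup|f_1-f_2|$.*

*Proof.* The derivative bounds are Cauchy estimates. For the imaginary part, integrate $f'-1$ along the shorter arc from $\bar z$ to $z$ on the circle of radius $|z|$. This arc has length at most $\pi|\Im z|$.

For (b), apply Rouché's theorem on the disc with centre $w$ and radius $\frac12(1-r/r')|w|$. It gives a unique, simple solution of $f(z)=w$ there. On this disc $|f'-1|\le\frac12$, which gives the last assertion. ∎

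A *triple* $(a,b,\psi)$ consists of two numbers and a bounded holomorphic function on $|u|<2$ with $\psi(0)=0$. Its norm is $|a|+|b|+\sup|\psi|$. For a holomorphic function $e$ on $|u|<4$, write $\|e\|=\sup|e|$.

**Lemma 5 (normal form).** *There is $\eta_0>0$ with the following property. If $\|e\|<\eta_0$, there are numbers $a,b$ and a holomorphic map $W$ on $|v|>\frac12$ such that*
$$J(W(v))+e(1/W(v))=a+bJ(v),\qquad |a|+|b-1|+\sup|W(v)/v-1|\le C\|e\|.$$
*Put $\psi(u)=1/W(1/u)$ and $\mathcal N(e)=(a,b,\psi)$. This triple is real if $e$ is real, and it depends holomorphically on $e$. The map $\mathcal N$ is Lipschitz on $\|e\|\le\eta_0/8$.*

*Proof.* Let $H(w)=J(w)+e(1/w)$. By Rouché's theorem, $H'$ has a unique zero $w_\pm$ near $\pm1$. It is simple, and $w_\pm=\pm1+O(\|e\|)$. Put $z_\pm=H(w_\pm)=\pm2+O(\|e\|)$.

The functions
$$P_\pm(w)=\frac{w\,(H(w)-z_\pm)}{(w-w_\pm)^2}$$
are holomorphic on $|w|>\frac14$, including at infinity. Since $w(J(w)\mp2)=(w\mp1)^2$, they equal $1+O(\|e\|)$ on $|w|=\frac13$. By the maximum principle the same holds on $|w|\ge\frac13$. There, using the principal square root, define
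$$S=\frac{(w-w_+)(w-w_-)}{w}\sqrt{P_+P_-},\qquad a=\frac{z_++z_-}2,\qquad b=\frac{z_+-z_-}4,\qquad Y=\frac{H-a+S}{2b}.$$
Then $S^2=(H-a)^2-4b^2$. Hence $1/Y=(H-a-S)/(2b)$ and $H=a+bJ(Y)$.

Also $|Y(w)-w|\le C\|e\||w|$, so Lemma 4 lets us take $W=Y^{-1}$. Every step preserves reality and holomorphic dependence on parameters. The Lipschitz bound follows from the Schwarz lemma on complex lines $e+t(\tilde e-e)$. ∎

For a real triple with $b>0$, define $q=q[a,b,\psi]$ by
$$q(a+2b\cos\theta)=\tfrac1\pi\Im\psi(e^{i\theta})\qquad(0\le\theta\le\pi),$$
and $q=0$ outside $[a-2b,a+2b]$. In particular $q_k=q[A,B,\Psi]$.

**Lemma 6.** *The Cauchy transform of $q(x)\,dx$ on $\mathbb C^+$ is $\psi(g((z-a)/b))$.*

*Suppose two real triples are within $\frac12$ of $(0,1,\mathrm{id})$ and within $\Delta$ of each other. Then $\int|q-\tilde q|\,dx\le C\Delta$. If $d=2b-|x-a|\ge C\Delta$, then also $|q(x)-\tilde q(x)|\le C\Delta/\sqrt d$.*

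*Proof.* The function $\psi(g((z-a)/b))$ extends continuously to the closed upper half-plane and vanishes at infinity. Its imaginary part on $\mathbb R$ is $-\pi q$. The first claim follows from the Poisson formula.

Write $\psi=\sum c_pu^{p+1}$. Then $q(x)=f((x-a)/b)$, where $f=p_\omega Q$ and $Q(\xi)=\sum c_pU_p(\xi/2)$. Since $|c_p|\le2^{-p-1}\sup|\psi|$, we have $\|Q\|_{C^1[-2,2]}\le C\sup|\psi|$. By linearity, this controls a change of $\psi$.

It also shows that $f$ is absolutely continuous, with $|f'(\xi)|\le C(2-|\xi|)^{-1/2}$ on $(-2,2)$. This bound is integrable, so it controls a change of $a,b$ both pointwise and in $L^1$. ∎

For $v\in\mathbb C^+$ put
$$y(v)=\min(1,\Im v),\qquad \mathbb D_v=\{w:|w-v|\le y(v)/10\}.$$

**Lemma 7 (stability).** *Let $v\in\mathbb C^+$, $|v|>\frac34$ and $y=y(v)$. Let $E$ be holomorphic near $\mathbb D_v$, with $|E|\le\eta\le y^2/120$ on $\mathbb D_v$. Then the equation*
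$$J(V)+E(V)=J(v)$$
*has exactly one solution $V\in\mathbb D_v$. It is locally holomorphic in $v$ and in holomorphic parameters of $E$, and*
$$|V-v|\le\frac{3\eta}y,\qquad V-v=-\frac{E(v)}{J'(v)}+O\Big(\frac{\eta^2}{y^3}\Big).$$
*For two such functions, $|V-\tilde V|\le6y^{-1}\sup_{\mathbb D_v}|E-\tilde E|$.*

*Proof.* For $w,w'\in\mathbb D_v$ we have
$$J(w)-J(w')=(w-w')\Big(1-\frac1{ww'}\Big),\qquad\Big|1-\frac1{ww'}\Big|\ge\frac y3.\tag{6}$$
The inequality is clear if $|v|>2$. If $|v|\le2$, use $|w|\le2.1$ and $|w-1/w'|\ge\Im w\ge0.9y$.

Rouché's theorem now gives a unique, simple solution, and (6) gives $|V-v|\le3\eta/y\le y/40$. Holomorphic dependence follows from the implicit function theorem.

On $|w-v|\le y/20$, Cauchy's estimate gives $|E'|\le20\eta/y\le y/6$. Together with (6), this proves the bound on $V-\tilde V$. Taylor's formula gives $J'(v)(V-v)+E(v)=O(\eta^2/y^2)$. Finally divide by $J'(v)$, whose modulus is at least $y/3$. ∎

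**Lemma 8 (rational test functions).** *Let $\mathcal O\subset\mathbb C^+$ be open. Let $f$ be rational and bounded at infinity, with all its poles in $\mathcal O$ or in the mirror image of $\mathcal O$. Let $\sigma$ be a finite positive measure on $\mathbb R$, and let $d_0=\sigma(\mathbb R),d_1,\dots,d_p$ be real. If*
$$\Big|G_\sigma(z)-\sum_{l=0}^pd_lz^{-l-1}\Big|\le\eta\qquad(z\in\mathcal O),$$
*then*
$$\Big|\int f\,d\sigma-\sum_{l=0}^pd_l\frac{f^{(l)}(0)}{l!}\Big|\le C(f,\mathcal O)\,\eta .$$

*Proof.* The expression inside the last modulus is linear in $f$ and vanishes for constants. For $f(x)=(z-x)^{-1}$ the bound is the hypothesis. Cauchy estimates in $z$ handle higher powers, and conjugation handles the mirror poles. Now use partial fractions. ∎

## 4. The inverse of $F_\mu$

In Sections 4–6, $\Lambda$ is sufficiently small in terms of $k$. We discard any summands equal to $\delta_0$.

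Hölder's inequality for the probability measure $\sum_jx^2\mu_j(dx)$ gives $\sum_j\int_{|x|\le1}|x|^ld\mu_j\le\ell^{l-2}$ for $3\le l\le k$. The region $|x|>1$ contributes at most $\Lambda\le\ell^{l-2}$. Therefore
$$|\kappa_l|\le C\ell^{l-2},\qquad \|e_t\|\le C|t|\ell\quad\text{for }|t|\ell\le1.\tag{7}$$

By (F1), write $F_{\mu_j}(z)=z-G_{\sigma_j}(z)$. Let $\sigma_j^0$ be the restriction of $\sigma_j$ to $[-\frac1{16},\frac1{16}]$. Put
$$\sigma_j^1=\sigma_j-\sigma_j^0,\qquad\varepsilon_j=\sigma_j^1(\mathbb R),\qquad F_j^0(z)=z-G_{\sigma_j^0}(z),\qquad T_j=G_{\sigma_j^1}.$$
Thus $F_{\mu_j}=F_j^0-T_j$. By (F1), $F_j^0$ is the reciprocal Cauchy transform of a probability measure $\mu_j^0$. Let $\mu^0=\boxplus_j\mu_j^0$.

**Proposition 9.** *We have $\varepsilon_j\le C\lambda_j$, and $|F_j^0(z)-z|\le C\lambda_j^{1/(k+1)}$ on $|z|>\frac18$. The inverse $H_j^0$ of $F_j^0$ satisfies*
$$\Big|H_j^0(w)-w-\sum_{l=2}^k\kappa_l(\mu_j)w^{1-l}\Big|\le C\lambda_j\qquad(|w|>\tfrac14).\tag{8}$$

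*Proof.* Fix $j$. Write $\lambda=\lambda_j$ and $h=\lambda^{1/(k+1)}$, and let $m_l$ be the moments of $\mu_j$. Splitting at $|x|=1$ and using Hölder's inequality gives $|m_l|\le h^l+\lambda\le2h^l$ for $1\le l\le k$.

Put $\hat G(z)=\sum_{l=0}^km_lz^{-l-1}$ and $\hat F=1/\hat G$. Since $m_1=0$, we have $\hat F(z)=z+O(h^2/|z|)$ on $|z|\ge Ch$. Lemma 4, rescaled by $h$, gives an inverse $\hat H$ with the same property, after enlarging $C$. Cauchy estimates yield
$$\hat F(z)=z-\sum_{l\ge2}\beta_lz^{1-l},\qquad \hat H(w)=w+\sum_{l\ge2}\hat\kappa_lw^{1-l},\qquad|\beta_l|+|\hat\kappa_l|\le(Ch)^l .$$
Here $\beta_2=m_2=\sigma_j(\mathbb R)$, and $\hat\kappa_l=\kappa_l(\mu_j)$ for $l\le k$. Outside the disc of radius $\frac18$, the terms with $l>k$ contribute $O(\lambda)$ to either series.

Let $\mathcal O$ be a fixed small neighbourhood of the roots of $z^{2k}=-1$ that lie in $\mathbb C^+$. For $z\in\mathcal O$ we have $|x/(z-x)|\le C\min(1,|x|)$, so
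$$G_{\mu_j}(z)-\hat G(z)=z^{-k-1}\int\frac{x^{k+1}}{z-x}\,d\mu_j=O(\lambda).$$
Taking reciprocals gives $G_{\sigma_j}(z)=\sum_{l=0}^{k-2}\beta_{l+2}z^{-l-1}+O(\lambda)$ on $\mathcal O$. By Lemma 8,
$$\int\frac{x^l}{1+x^{2k}}\,d\sigma_j=\beta_{l+2}\mathbf 1_{\{l\le k-2\}}+O(\lambda)\qquad(0\le l\le2k).$$

The case $l=2k$ gives $\varepsilon_j+\int x^{2k}d\sigma_j^0\le C\lambda$. Each integrand above is bounded by $1$ in modulus, and differs from $x^l$ by at most $x^{2k}$ on $[-1,1]$. Hence
$$\int x^l\,d\sigma_j^0=\beta_{l+2}\mathbf 1_{\{l\le k-2\}}+O(\lambda)\qquad(0\le l<2k).$$

Now expand $(z-x)^{-1}$ in powers of $x$ with remainder $O(x^{2k})$. This gives $F_j^0=\hat F+O(\lambda)$ on $|z|>\frac18$, which implies the bound on $F_j^0(z)-z$. By Lemma 4(b), $H_j^0=\hat H+O(\lambda)$ on $|w|>\frac14$. This proves (8). ∎

Summing (8) over $j$, we obtain
$$H^0(w):=w+\sum_j\big(H_j^0(w)-w\big)=J(w)+e^0(1/w),\qquad\|e^0-e_1\|\le C\Lambda.\tag{9}$$
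Here $e_1$ is $e_t$ at $t=1$. The function $e^0$ is real and bounded, so its singularity at $0$ is removable. By (7), $\|e^0\|\le C\ell$. By (F2), $H^0=F_{\mu^0}^{-1}$ for large $w$.

We now restore the tails.

**Proposition 10.** *On $D=\{|w|>\frac12,\ \Im w>\Lambda^{1/3}\}$ there is a holomorphic function $N$ such that $H:=H^0+N$ equals $F_\mu^{-1}$ for large $w$. With $y=y(w)$, it satisfies*
$$|N(w)|\le\frac{C\Lambda}y,\qquad N(w)=\sum_j(H_j^0)'(w)\,T_j(H_j^0(w))+O\Big(\frac{\Lambda^2}{y^3}\Big).\tag{10}$$

*Proof.* Let $w\in D$ and $\zeta=H_j^0(w)$. By Lemma 4, $|\zeta|>0.45$ and $\Im\zeta\ge0.9y$. On the disc $|z-\zeta|\le y/10$ we therefore have
$$|(F_j^0)'-1|\le\tfrac12,\qquad|(F_j^0)''|\le1,\qquad|T_j|\le2\varepsilon_j/y,\qquad|T_j'|\le4\varepsilon_j/y^2.$$
On its boundary $|F_j^0(z)-w|\ge y/20>2\varepsilon_j/y$, because $\varepsilon_j/y^2\le C\Lambda^{1/3}$.

By Rouché's theorem, $F_{\mu_j}(z)=w$ has a unique, simple solution $\zeta+\Delta_j(w)$ in this disc. It satisfies $|\Delta_j|\le4\varepsilon_j/y$ and is holomorphic in $w$. Taylor's formula gives
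$$(F_j^0)'(\zeta)\,\Delta_j=T_j(\zeta)+O(\varepsilon_j^2/y^3).$$

Put $N=\sum_j\Delta_j$. Then (10) follows from $\sum_j\varepsilon_j\le C\Lambda$ and $(F_j^0)'(\zeta)=1/(H_j^0)'(w)$.

For large $w$ we have $\zeta+\Delta_j=w+O(1)$, so this solution is $F_{\mu_j}^{-1}(w)$. Additivity in (F2) gives $H=F_\mu^{-1}$ for large $w$. ∎

## 5. Proof of Theorem 1

### Step 1. The truncated sum

Apply Lemma 5 to $e^0$, obtaining $W$ and $\mathcal N(e^0)=(a,b,\psi)$. Then $H^0(W(v))=a+bJ(v)$. Hence
$$G_{\mu^0}(a+bJ(v))=1/W(v)=\psi(1/v)$$
for large $v$. By the identity theorem, this holds for all $v\in\mathbb C^+$ with $|v|>1$. By Lemma 6, $\mu^0$ has density $q^0=q[a,b,\psi]$.

By (7), the map $t\mapsto\mathcal N(e_t)$ is holomorphic and bounded on $|t|<c/\ell$. It satisfies (1) and equals $(0,1,\mathrm{id})$ at $t=0$. Its Taylor coefficients therefore satisfy (2), and by induction they are $(a_m,b_m,\psi_m)$.

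Cauchy estimates show that $\mathcal N(e_1)$ is within $C\ell^{k-1}=C\Lambda$ of $(A,B,\Psi)$. By (9) and the Lipschitz bound in Lemma 5,
$$\|(a,b,\psi)-(A,B,\Psi)\|\le C\Lambda.\tag{11}$$
Lemma 6 now gives
$$\|\mu^0-\mathcal E_k\|_{TV}\le C\Lambda.\tag{12}$$

### Step 2. The density of $\mu$

Let $M\ge2$ be a large constant, and take $\Lambda$ so small that $M\Lambda^{1/3}<\frac12$. Put
$$D_M=\{|v|>\tfrac34,\ \Im v>M\Lambda^{1/3}\}.$$
Let $v\in D_M$ and $y=y(v)$. On $\mathbb D_v$, Lemma 4 gives $|W|>\frac12$ and $\Im W\ge0.8y$. Thus $E=b^{-1}N\circ W$ is holomorphic near $\mathbb D_v$, with $|E|\le C\Lambda/y$ on $\mathbb D_v$. Here $C$ does not depend on $M$. Fix $M$ so that this bound is at most $y^2/120$.

Lemma 7 gives a holomorphic function $V$ on $D_M$ such that $H(W(V(v)))=a+bJ(v)$ and
$$|V-v|\le\frac{C\Lambda}{y^2},\qquad V-v=-\frac{E(v)}{J'(v)}+O\Big(\frac{\Lambda^2}{y^5}\Big).\tag{13}$$

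Put $\gamma=1/W$. For large $v$, Proposition 10 gives
$$G_\mu(a+bJ(v))=\gamma(V(v)).$$
By the identity theorem, this holds on the connected set $D_M\cap\{|v|>1\}$. The right side is holomorphic on all of $D_M$. Therefore $G_\mu$ continues analytically across the interval
$$I=\{a+2b\cos\theta:\ 0<\theta<\pi,\ \sin\theta>M\Lambda^{1/3}\}.$$

By Stieltjes inversion, the restriction of $\mu$ to $I$ has an analytic density $p$. For $x=a+2b\cos\theta\in I$, $v=e^{i\theta}$ and $y=\sin\theta$,
$$p(x)-q^0(x)=-\tfrac1\pi\Im\big(\gamma(V(v))-\gamma(v)\big).\tag{14}$$

By (13), $|p-q^0|\le C\Lambda/y^2$. Moreover, $y^2$ is comparable to $2b-|x-a|$, which equals $d(x)+O(\Lambda)$ by (11). Combining this with (11) and Lemma 6 proves (4).

### Step 3. Cancellation

Integrating the bound $C\Lambda/y^2$ would give only $\Lambda\log(1/\Lambda)$. To remove the logarithm, we use the imaginary part in (14). Define
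$$\Omega_j=H_j^0\circ W,\qquad P_j(v)=\frac{v\,\gamma'(v)\,(H_j^0)'(W(v))}{2b}.$$
These functions are real, holomorphic and uniformly bounded on $\frac34<|v|<2$. By Lemma 4, $\Im\Omega_j(e^{i\theta})\ge\frac12\sin\theta$.

For $v=e^{i\theta}$ we have $J'(v)=2iy/v$. So (10) and (13) give
$$\gamma(V(v))-\gamma(v)=\frac iy\sum_j\int\frac{P_j(v)}{\Omega_j(v)-t}\,\sigma_j^1(dt)+O\Big(\frac{\Lambda^2}{y^5}\Big).$$
Since $|dx|=2by\,d\theta$, formula (14) yields
$$\int_I|p-q^0|\,dx\le C\sum_j\int\!\!\int_0^\pi\Big|\Re\frac{P_j(e^{i\theta})}{\Omega_j(e^{i\theta})-t}\Big|\,d\theta\,\sigma_j^1(dt)+C\Lambda^2\!\!\int_{\sin\theta>M\Lambda^{1/3}}\frac{d\theta}{\sin^4\theta}.\tag{15}$$
The last term is $O(\Lambda)$. We claim that
$$\sup_j\ \sup_{t\in\mathbb R}\int_0^\pi\Big|\Re\frac{P_j(e^{i\theta})}{\Omega_j(e^{i\theta})-t}\Big|\,d\theta\le C.\tag{16}$$

Let $0<\theta\le\pi/2$, and abbreviate $P=P_j(e^{i\theta})$ and $\Omega=\Omega_j(e^{i\theta})$. By reality, their real parts are even in $\theta$ and their imaginary parts are odd. Their derivatives are uniformly bounded, so
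$$|\Im P|\le C\theta,\qquad c\theta\le\Im\Omega\le C\theta,\qquad|\Re\Omega-\Omega_j(1)|\le C\theta^2 .$$

Put $r=|\Omega_j(1)-t|$. Then $|\Omega-t|\ge c\theta$ and $r\le|\Omega-t|+C\theta$, so $|\Omega-t|\ge c(r+\theta)$. Therefore
$$\Big|\Re\frac P{\Omega-t}\Big|=\frac{|\Re P\,(\Re\Omega-t)+\Im P\,\Im\Omega|}{|\Omega-t|^2}\le C\,\frac{r+\theta^2}{(r+\theta)^2}.$$
The integral of the right side over $(0,\pi/2]$ is bounded independently of $r$. The same argument at $v=-1$ handles $[\pi/2,\pi)$. This proves (16).

Since $\sum_j\varepsilon_j\le C\Lambda$, (15) and (16) give $\int_I|p-q^0|\,dx\le C\Lambda$.

### Step 4. The complement of $I$

We have $q^0(a+2b\cos\theta)\le C\sin\theta$. Hence
$$\mu^0(I^c)\le C\int_0^\pi\mathbf 1_{\{\sin\theta\le M\Lambda^{1/3}\}}\sin^2\theta\,d\theta\le C\Lambda.$$
Both $\mu$ and $\mu^0$ are probability measures, so
$$\mu(I^c)\le\mu^0(I^c)+\int_I|p-q^0|\,dx\le C\Lambda.$$
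Thus $\|\mu-\mu^0\|_{TV}\le C\Lambda$. By (12), $\|\mu-\mathcal E_k\|_{TV}\le C\Lambda$.

### Step 5. The weight

The measure $\mathcal E_k$ is supported in $[-3,3]$. It remains to bound $\int_{|x|>8}|x|^kd\mu$.

Fix $t\ge8$, and move the mass of each $\mu_j$ outside $[-t/2,t/2]$ to $0$. The absolute values of the new means add up to at most $2/t$. The new variances add up to at most $1$. By (F4), the free convolution of the new measures is supported in $|x|\le t/2+4/t+2<t$. By (F3),
$$\mu(|x|>t)\le2\sum_j\mu_j(|x|>t/2)\qquad(t\ge8).$$
Integrating these tail bounds gives
$$\int_{|x|>8}|x|^kd\mu\le2^{k+1}\sum_j\int_{|x|>4}|x|^kd\mu_j\le2^{k+1}\Lambda.$$
This proves (3). ∎

## 6. Proof of Theorem 2

With a large enough constant, the hypothesis makes $\Lambda$ small. Let
$$D'=\{|v|>\tfrac34,\ \Im v>\tfrac12\sqrt\delta\}.$$
Suppose $J(re^{i\theta})\in\mathcal R_\delta$ with $0<\theta<\pi$. The real part gives $|\cos\theta|\le1-\delta/2$, so $\sin\theta\ge\frac12\sqrt{3\delta}$. The imaginary part then gives $|r-1/r|<\frac18$, so $r>0.9$. Hence $\mathcal R_\delta\subset J(D')$.

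Let $v\in D'$, and put $y=y(v)\ge\sqrt\delta/2$ and $z=J(v)$. The hypothesis on $\delta$ ensures that $\mathbb D_v\subset D$. By (9), (10) and the same hypothesis,
$$|H-J|\le C(\ell+\Lambda/y)\le y^2/120\qquad\text{on }\mathbb D_v.$$
Lemma 7 gives a holomorphic function $V$ on $D'$ with $H(V(v))=J(v)$. Then $G_\mu(J(v))=1/V(v)$ for large $v$, and hence on $D'\cap\{|v|>1\}$. This formula provides the continuation.

Next apply Lemma 7 to $E_t(w)=e_t(1/w)$. By (7), this is allowed for $|t|\le cy^2/\ell$, and the hypothesis on $\delta$ makes this radius at least $2$. The solution $V_t$ is holomorphic in $t$, and $|1/V_t-1/v|\le Cy$.

Since $1/V_t$ solves (5), its Taylor coefficients are the $\mathcal G_m(z)$. Cauchy estimates give
$$\Big|\frac1{V_1}-\sum_{m=0}^{k-2}\mathcal G_m(z)\Big|\le Cy\Big(\frac\ell{y^2}\Big)^{k-1}=C\Lambda y^{3-2k}.$$

Finally, $|H-J-E_1|\le C\Lambda/y$ on $\mathbb D_v$, by (9) and (10). Lemma 7 gives $|V-V_1|\le C\Lambda/y^2$. Both points have modulus greater than $\frac12$, so the same bound holds for $|1/V-1/V_1|$. Adding the two estimates and using $y\ge\sqrt\delta/2$ proves the theorem. ∎

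## 7. Proof of Theorem 3

In this section, implied constants may depend on everything except $n$. Put $r_n=n^{1-s/2}$, and note that $n^{-(k-1)/2}\le r_n$.

**1 ⇒ 2.** Condition 1 gives
$$\Lambda=n^{(1-k)/2}\,\mathbb E\big[|X|^{k+1};|X|\le\sqrt n\big]+n^{1-k/2}\,\mathbb E\big[|X|^k;|X|>\sqrt n\big]=O(r_n).$$
Apply Theorem 1, taking the $\alpha_l$ to be the free cumulants of $X$.

**2 ⇒ 3.** This is immediate.

**3 ⇒ 4.** Fix a closed disc in $\mathbb C^+$. Integration by parts gives $G_\mu-G_{\mathcal E_k}=O(r_n)$ there. By Lemma 6, $G_{\mathcal E_k}(z)=\Psi(g((z-A)/B))$.

Form (1) and (5) with the fixed numbers $\alpha_l$ in place of $\kappa_l$. By (1), the series $\psi\big(t,g((z-a(t))/b(t))\big)$ solves (5), so it equals $\sum t^m\mathcal G_m$. Truncating $a,b,\psi$ after $t^{k-2}$ does not change its coefficients through that order. Setting $t=n^{-1/2}$ and returning to $\kappa_l=\alpha_ln^{1-l/2}$, we get
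$$G_{\mathcal E_k}=\sum_{m\le k-2}\mathcal G_m+O(n^{-(k-1)/2})$$
on the disc. Condition 4 follows.

**4 ⇒ 1.** Let $\mathcal O$ be the disc, shrunk so that its closure lies in $\mathbb C^+$. Write $F=F_\mu$ and $\alpha_2=1$. The truncated series solves (5) up to $O(n^{-(k-1)/2})$. So condition 4 gives
$$z=F(z)+\sum_{l=2}^k\alpha_ln^{1-l/2}F(z)^{1-l}+O(r_n)\qquad(z\in\mathcal O).\tag{17}$$

Let $\rho_n$ be the law of $X/\sqrt n$, and put
$$Z_n(z)=F(z)+\frac{z-F(z)}n\in\mathbb C^+.$$
By (F2), $F_{\rho_n}(Z_n(z))=F(z)$ for large $z$, and hence on all of $\mathbb C^+$.

Let $K(w)=w+\sum_{l=2}^k\alpha_lw^{1-l}$. Near infinity, write $1/K^{-1}(z)=\sum_{l\ge0}\hat m_lz^{-l-1}$. This is a convergent series with real coefficients and $\hat m_0=1$. Equation (17) says that
$$Z_n=n^{-1/2}K(\sqrt n\,F)+O(n^{-s/2})\qquad\text{on }\mathcal O.$$

Both $F$ and $Z_n$ converge uniformly on $\mathcal O$ to $1/g$, whose modulus exceeds $1$. We may therefore invert the last relation by Lemma 4. Since $n^{-(k+1)/2}\le n^{-s/2}$, this gives
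$$G_{\rho_n}(Z_n)=\frac1F=\sum_{l=0}^k\hat m_ln^{-l/2}Z_n^{-l-1}+O(n^{-s/2}).$$

The function $1/g$ is not constant. By Rouché's theorem, $Z_n(\mathcal O)$ therefore contains a fixed disc about some $z_0\in\mathbb C^+$ for all large $n$.

Let $k'$ be the even number in $\{k+1,k+2\}$. Apply Lemma 8 to $\rho_n$ and
$$f(x)=\frac{x^{k'}}{\big((x-z_0)(x-\bar z_0)\big)^{k'/2}}.$$
The derivatives of $f$ at $0$ vanish through order $k$, and $f(x)\ge c\min(1,x^{k'})$ on $\mathbb R$. Hence
$$\mathbb E\min\big(1,(X/\sqrt n)^{k'}\big)=O(n^{-s/2}).$$

In particular $\mathbb P(|X|>\sqrt n)=O(n^{-s/2})$, which is condition 1 for non-integer $s$. If $s=k+1$ is even, then $k'=s$ and we get $\mathbb E[X^s;|X|\le\sqrt n]=O(1)$. Monotone convergence gives $\mathbb EX^s<\infty$. ∎

## References

[BG] F. Benaych-Georges, *Taylor expansions of R-transforms, application to supports and moments*, Indiana Univ. Math. J. 55 (2006), 465–482.

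[BV93] H. Bercovici, D. Voiculescu, *Free convolution of measures with unbounded support*, Indiana Univ. Math. J. 42 (1993), 733–773.

[BV95] H. Bercovici, D. Voiculescu, *Superconvergence to the central limit and failure of the Cramér theorem for free random variables*, Probab. Theory Related Fields 103 (1995), 215–222.

[CG08] G. P. Chistyakov, F. Götze, *Limit theorems in free probability theory. I*, Ann. Probab. 36 (2008), 54–90.

[CG13] G. P. Chistyakov, F. Götze, *Asymptotic expansions in the CLT in free probability*, Probab. Theory Related Fields 157 (2013), 107–156; arXiv:1109.4844.

[CG17] G. P. Chistyakov, F. Götze, *Edgeworth-type expansion in the entropic free CLT*, arXiv:1701.04352. See also arXiv:1112.5087.

[GNU] F. Götze, A. Naumov, V. Ulyanov, *Asymptotic analysis of symmetric functions*, arXiv:1502.06267.

[GR] F. Götze, A. Reshetenko, *Asymptotic expansions in free limit theorems*, arXiv:1408.1360.

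[I] I. A. Ibragimov, *On the Chebyshev–Cramér asymptotic expansions*, Theory Probab. Appl. 12 (1967).

[M] H. Maassen, *Addition of freely independent random variables*, J. Funct. Anal. 106 (1992), 409–438.

[MS] M. Maejima, N. Sakuma, *The Berry–Esseen estimate in the free central limit theorem*, arXiv:2608.05866.

[N24] L. Neufeld, *Weighted sums and Berry–Esseen type estimates in free probability theory*, Probab. Theory Related Fields 190 (2024), 803–879.

[N25] L. Neufeld, *A new Berry–Esseen-type estimate in the free central limit theorem*, arXiv:2503.23403.

[V] D. Voiculescu, *Addition of certain non-commuting random variables*, J. Funct. Anal. 66 (1986), 323–346.
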